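\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bA}{\bar A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\din}{\partial_{\mathrm{in}}}
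\newcommand{\dout}{\partial_{\mathrm{out}}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Higher string operations on Gorenstein spaces]{Higher string operations on Gorenstein spaces and the Eilenberg-Moore spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a simply-connected Gorenstein space over an arbitrary field. Kuribayashi, Menichi and Naito proved that the Eilenberg-Moore spectral sequence converging to $H_*(LM)$ respects the loop product and the loop coproduct. We show that these two operations and the rotation of loops extend to a homological conformal field theory with positive boundary on $H_*(LM)$, and that the Eilenberg-Moore spectral sequence is a spectral sequence of such field theories.

In particular, the shifted loop homology of $M$ is a non-unital Batalin-Vilkovisky algebra, and the spectral sequence converges to it as a Batalin-Vilkovisky algebra. This proves a statement announced by McClure for closed manifolds and extends it to all simply-connected Gorenstein spaces. It also answers, in every characteristic, the question of F\'elix and Thomas whether their operations form a topological quantum field theory.
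\end{abstract}

\maketitle

\section{Introduction}

Several spectral sequences are known to respect the operations of string topology. The Leray-Serre type spectral sequence of Cohen, Jones and Yan \cite{CJY} is multiplicative for the loop product of a closed manifold. Kuribayashi \cite{Ku} gave a Batalin-Vilkovisky (BV) structure to the Moore spectral sequence converging to the Hochschild cohomology of the cochains on a Poincar\'e duality space. The main theorem of Kuribayashi, Menichi and Naito \cite[Theorem 2.11]{KMN} concerns the Eilenberg-Moore spectral sequence (EMSS)
$$
\E_2=HH^{*,*}(H^*(M);\HH_*(M))\Longrightarrow \HH_*(LM)
$$
of a simply-connected Gorenstein space $M$. It says that the EMSS is multiplicative for the loop product of F\'elix and Thomas \cite{FT}. The same authors report McClure's announcement that, for a closed manifold, the EMSS is a spectral sequence of BV-algebras, and they leave this open.

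For a general Gorenstein space, little is known even about the target. F\'elix and Thomas asked whether their loop product and coproduct define a two-dimensional topological quantum field theory (TQFT) \cite[p.~423]{FT}. Over $\mathbb Q$, Naito \cite{Na} proved (co)associativity and the Frobenius relation, and Wakatsuki \cite{Wa} proved (co)commutativity when $\pi_*(M)\otimes\mathbb Q$ is finite dimensional. The Jacobi identity for the string bracket, which would follow from the BV identity, is recorded as unknown in \cite[Section 2]{KNWY}.

Much more is known for two special classes. Chas and Sullivan \cite{CS} found the BV structure for closed oriented manifolds. Godin \cite{Go} extended it to operations indexed by the homology of moduli spaces of surfaces, that is, to a homological conformal field theory (HCFT). Bianchi \cite{Bi} has constructed a chain level theory for all oriented Poincar\'e duality spaces; see also \cite{BZ}. For classifying spaces of compact connected Lie groups, an HCFT is due to Chataur and Menichi \cite{CM,KM}. These constructions use Poincar\'e duality on $M$ or on $\Omega M$, and a Gorenstein space need not have either. There is also a BV structure for oriented stacks \cite{BGNX}. On the algebraic side, Kaufmann \cite{Ka} lets chord diagrams act on the first page of a spectral sequence converging to the loop homology of a manifold, and Abbaspour \cite{Ab} treats strict open Frobenius algebras. In characteristic zero, Kontsevich, Takeda and Vlassopoulos \cite{KTV} obtain operations with at least one input and one output from a given pre-Calabi-Yau structure.

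We prove that every simply-connected Gorenstein space, over every field, has an HCFT with positive boundary on its loop homology, and that the whole theory acts on the EMSS; see Theorem \ref{thm:main}. The BV statement and the TQFT statement are special cases.

The proof has three steps. First, we normalize the shriek maps of the iterated diagonals by the equation $\Delta^!\circ\omega=\omega\times\omega$, where $\omega$ is the Gorenstein class. This normalization was proposed in \cite[Example 8.2]{KMN}, subject to a non-vanishing statement which we prove. Second, we show that adding an auxiliary incoming point to a cobordism does not change its space of shriek maps. This takes the place of the missing fundamental class. Third, after adding enough such points, we cut a family of surfaces locally into discs, where the shriek map is unique. A surgery argument modelled on Hatcher's \cite{Ha} shows that the choice of the cuts does not matter.

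\section{Field theories on Gorenstein spaces and main results}

Throughout, $\K$ is a field, (co)homology has coefficients in $\K$, and the spaces $M$ and $N$ have homology of finite type. References to \cite{KMN} follow the numbering of the arXiv version.

A space $M$ is \emph{Gorenstein of dimension} $d\in\Z$ if $\Ext_{C^*(M)}(\K,C^*(M))$ is one-dimensional and lies in degree $d$ \cite{FHT}. We fix a generator $\omega$ of this group. If $M$ is simply-connected, then $\Ext^d_{C^*(M^2)}(C^*(M),C^*(M^2))$ is one-dimensional \cite[Theorem 12]{FT}. Let $\Delta^!$ be a generator. Extending its scalars along the maps $LM\times LM\to M^2$, $(\gamma,\gamma')\mapsto(\gamma(0),\gamma'(0))$, and $LM\to M^2$, $\gamma\mapsto(\gamma(0),\gamma(\frac12))$, gives the shriek maps which define the loop product and the loop coproduct; see \cite[Sections 2 and 3]{KMN}. We use the generator with $\Delta^!\circ\omega=\omega\times\omega$, which exists by Proposition \ref{prop:normal}. We put $\HH_*(-)=H_{*+d}(-)$ and write $\Delta$ for the operator of degree one on $H_*(LM)$ induced by rotating loops.

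Signs are recorded by determinant lines. For a free abelian group $H$ of finite rank $r$, let $D(H)$ be the line $(\det H\otimes\K)^{\otimes d}$ placed in cohomological degree $-rd$. A short exact sequence $0\to H'\to H\to H''\to0$ gives an isomorphism $D(H')\otimes D(H'')\cong D(H)$. These isomorphisms are associative. For direct sums they respect the Koszul symmetry, because $(-1)^{drr'}=(-1)^{(dr)(dr')}$. We write $\Lambda=D(\Z)$, $\Lambda^S=D(\Z^S)$ and $D(W,X)=D(H_1(W,X;\Z))$.

A \emph{positive cobordism} is a compact oriented surface whose boundary circles are parametrized and divided into incoming and outgoing ones, so that every component has at least one circle of each kind. A \emph{family} is a bundle $\Sigma\to B$ of positive cobordisms over a finite CW-complex, with smooth fibres and trivialized near the boundary. The lines $\cL_\Sigma=D(\Sigma,\din\Sigma)^{-1}$ form a local system on $B$, in homological degree $d\chi(\Sigma)$.

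\begin{defn}\label{def:hcft}
An \emph{HCFT of degree $d$ with positive boundary} on a graded vector space $V$ assigns to every family with $p$ incoming and $q$ outgoing circles a map of degree zero
$$
H_*(B;\cL_\Sigma)\otimes V^{\otimes p}\longrightarrow V^{\otimes q}.
$$
These maps are natural for pull-backs and isomorphisms of families, including those which permute the boundary circles. The cylinder acts as the identity. Disjoint union and gluing of families over $B_1\times B_2$ correspond to tensor product and composition.
\end{defn}

Equivalently, the twisted homology of the moduli spaces of positive cobordisms acts on $V$ as a prop. A class in $H_*(B;\cL_\Sigma)$ has \emph{dimension} $k$ if it is represented by a $k$-cycle of $B$.

Let $\{\cE_r,d_r\}_{r\ge2}$ be the dual of the cohomological EMSS of the fibre square $LM=M\times_{M^2}M^I$. It converges to $H_*(LM)$ with a decreasing filtration $F^s$, and its second term in filtration degree $s$ is $HH^s(H^*(M);H_*(M))$. The spectral sequence $\{\E_r,d_r\}$ of \cite[Theorem 2.11]{KMN} is its shift by $d$. Our main result is the following.

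\begin{thm}\label{thm:main}
Let $M$ be a simply-connected Gorenstein space of dimension $d$ over any field.

{\em (1)} The homology $H_*(LM)$ carries an HCFT of degree $d$ with positive boundary. The two pairs of pants act by the loop product and the loop coproduct, and the circle of twisted cylinders acts by $\Delta$.

{\em (2)} Every term $\cE_r$, $2\le r\le\infty$, carries an HCFT of degree $d$ with positive boundary, in which a class of dimension $k$ lowers the total filtration degree by $k$. The operations commute with $d_r$ in the graded sense, and those on $\cE_r$ induce those on $\cE_{r+1}$.

{\em (3)} A class of dimension $k$ maps $F^s(H_*(LM)^{\otimes p})$ into $F^{s-k}(H_*(LM)^{\otimes q})$, and the isomorphism $\cE_\infty\cong\operatorname{Gr}H_*(LM)$ respects all the operations.
\end{thm}

The part of genus zero gives McClure's statement, for all simply-connected Gorenstein spaces. From now on, BV-algebras need not have a unit.

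\begin{cor}\label{cor:BV}
The loop product and $\Delta$ make $\HH_*(LM)$ a BV-algebra, and $\{\E_r,d_r\}$ is a spectral sequence of BV-algebras converging to $\HH_*(LM)$ as a BV-algebra. On $\E_2\cong HH^{*,*}(H^*(M);\HH_*(M))$, the product is the cup product of \cite[Theorem 2.11]{KMN} and the BV operator is the dual of Connes' operator.
\end{cor}

The next corollary settles the questions of \cite{FT} and \cite{KNWY} recalled in the Introduction, and a conjecture stated in \cite[Example 5.6]{KMN}.

\begin{cor}\label{cor:questions}
Over any field, the following hold.

{\em (1)} The loop product and the loop coproduct of a simply-connected Gorenstein space define a TQFT with positive boundary, twisted by the lines $\cL_\Sigma$.

{\em (2)} The string bracket on $H_*^{S^1}(LM)$ satisfies the graded Jacobi identity.

{\em (3)} Let $A$ be a simply-connected commutative Gorenstein cochain algebra with cohomology of finite type. The generalized cup product of \cite[Example 5.6]{KMN} and Connes' coboundary make the shifted Hochschild cohomology $HH^*(A,A^\vee)$ a BV-algebra.
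\end{cor}

The main theorem of \cite{KMN} also covers the relative loop space $L_NM=N\times_MLM$ of a map $N\to M$, which has no circle action in general. Its loop product is shown there to be associative when $N$ is a Poincar\'e duality space. We remove this hypothesis.

\begin{prop}\label{prop:relative}
Let $N\to M$ be a map of simply-connected spaces with $N$ Gorenstein. Then $\HH_*(L_NM)$ and all terms of the spectral sequence of \cite[Theorem 2.11]{KMN} are associative algebras.
\end{prop}

\begin{rem}
a) Neither half of the positivity condition can be dropped from Theorem \ref{thm:main}. A disc with outgoing boundary would give a unit in $H_d(LM)$, and this group vanishes when $d<0$, as for $\mathbb CP^\infty$. A disc with incoming boundary would give a counit $H_{-d}(LM)\to\K$, whose source vanishes when $d>0$.

b) Theorem \ref{thm:main} is a statement on homology. We do not construct a coherent chain level theory. Nor do we compare our higher operations with those of \cite{Go,Bi,CM} where the latter are defined.
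\end{rem}

Section 3 develops normalized shriek maps, and Section 4 studies arc systems in families of surfaces. In Section 5 we combine the two to construct the shriek map of a family. Section 6 proves Theorem \ref{thm:main} and its corollaries, and Section 7 proves Proposition \ref{prop:relative}. The Appendix contains the facts on filtrations that we use.

\section{Normalized shriek maps}

We use the language of $\infty$-categories \cite{Lu}. Tensor products and $\Hom$ are derived, and a commutative algebra is an $E_\infty$-algebra in complexes of $\K$-vector spaces. Fix an augmented commutative algebra $A$ such that $H^*(A)$ is of finite type, $H^0(A)=\K$, and $H^i(A)=0$ for $i<0$ and for $i=1$. Fix also a map of $A$-modules $\omega:\K\to A\otimes\Lambda$ which induces an equivalence
$$
\K\simeq\Hom_A(\K,A\otimes\Lambda).
$$
The main example is $A=C^*(M)$.

For a space $X$, let $A(X)$ be the tensor of $A$ with $X$ in commutative algebras. The functor $A(-)$ takes a point to $A$, disjoint unions to tensor products, and homotopy push-outs to relative tensor products. If $A=C^*(M)$ and $W$ is a finite graph, the natural map
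\begin{equation}\label{eq:EM}
A(W)\longrightarrow C^*(\Map(W,M))
\end{equation}
is an equivalence, by the Eilenberg-Moore theorem applied once for each edge.

\begin{defn}
A map $X\to W$ is \emph{admissible} if, up to homotopy equivalence under $X$, the space $W$ is obtained from $X$ by attaching finitely many $1$-cells. A \emph{shriek map} for $X\to W$ is a map of $A(X)$-modules
$$
t:A(W)\longrightarrow A(X)\otimes D(W,X).
$$
We write $\Sh(W,X)$ for the space of shriek maps. We call $X\to W$ a \emph{forest} if it is homotopy equivalent to a surjection of finite sets.
\end{defn}

There are three operations on shriek maps.
\begin{itemize}
\item Shriek maps $t'$ for $X\to W'$ and $t''$ for $W'\to W$ have a \emph{composite} $t't''$. The lines are identified by the exact sequence of the triple.
\item The \emph{disjoint union} $t\sqcup t'$ is the tensor product over $\K$.
\item The \emph{base change} of $t$ along $X\to X'$ is $A(X')\otimes_{A(X)}t$. It is a shriek map for the homotopy push-out $X'\to X'\cup_XW$.
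\end{itemize}
Base change is transitive and commutes with the other two operations.

The following d\'evissage is in the spirit of the proof of \cite[Theorem 12]{FT}.

\begin{lem}\label{lem:tower}
Let $R=A(S)$ with $S$ a finite set. There is a tower of $R$-modules $R\to\cdots\to R_1\to R_0=\K$ in which the fibre of $R_n\to R_{n-1}$ is $H^n(R)[-n]$, with $R$ acting through the augmentation. If $R'$ has cohomology bounded below, then $R\otimes R'\simeq\lim_n R_n\otimes R'$.
\end{lem}

\begin{proof}
Modules depend only on the underlying associative algebra. So we may replace $R$ by a differential graded algebra with $R^0=\K$, $R^1=0$ and $R^{<0}=0$. Let $C^n$ be a complement of the cocycles in $R^n$. Then $I_n=C^n\oplus R^{>n}$ is a differential ideal with cohomology $H^{>n}(R)$. Put $R_n=R/I_n$. The quotient $I_{n-1}/I_n$ lies in degrees $n-1$ and $n$, so $R^{\ge2}$ acts trivially on it. The last assertion holds because the lowest degree of $H^*(I_n\otimes R')$ tends to infinity with $n$.
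\end{proof}

For a finite set $S$, let $\omega^S:\K\to A(S)\otimes\Lambda^S$ be the tensor power of $\omega$. For a surjection $S\to V$, the exact sequence $0\to H_1(V,S;\Z)\to\Z^S\to\Z^V\to0$ identifies $D(V,S)\otimes\Lambda^V$ with $\Lambda^S$. A shriek map $t$ for $S\to V$ is \emph{normalized} if
$$
t\circ\omega^V=\omega^S
$$
in the derived category of $A(S)$-modules.

\begin{prop}\label{prop:normal}
{\em (1)} For a forest $S\to V$, the space $\Sh(V,S)$ has contractible components. They form a one-dimensional vector space, and exactly one of them is normalized. It is non-zero.

{\em (2)} Composites and disjoint unions of normalized shriek maps are normalized. A base change of a normalized shriek map is normalized whenever the new map is again a forest.
\end{prop}

\begin{proof}
We first show that $\omega^T$ induces an equivalence
\begin{equation}\label{eq:kunneth}
\K\simeq\Hom_{A(T)}(\K,A(T)\otimes\Lambda^T)
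\end{equation}
for each finite set $T$. Assume this for $T$ and put $R'=A(T)$. As an $R'$-module, $A\otimes R'$ is both the sum and the product of the modules $H^i(A)[-i]\otimes R'$. Hence $\Hom_{R'}(\K,A\otimes R')\simeq A\otimes\Hom_{R'}(\K,R')$. Applying $\Hom_A(\K,-)$ gives \eqref{eq:kunneth} for $T\sqcup *$.

(1) Choose a section of $S\to V$ and write $S=V\sqcup T$, $R=A(V)$ and $R'=A(T)$. Then $D(V,S)\cong\Lambda^T$. By Lemma \ref{lem:tower}, the complex $\Hom_{R\otimes R'}(R,R\otimes R'\otimes\Lambda^T)$ is the limit of a tower with layers
$$
H^n(R)[-n]\otimes\Hom_{R'}(\K\otimes_RR,R'\otimes\Lambda^T)\simeq H^n(R)[-n].
$$
So it has no cohomology in negative degrees, and $t\mapsto t_0=\K\otimes_Rt$ is an isomorphism from its $H^0$ onto $\K\omega^T$. This gives the first two assertions.

Now form the tensor product over $R$ of $t$ with $\omega^V:\K\to R\otimes\Lambda^V$. Its two factorizations give
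\begin{equation}\label{eq:interchange}
t\circ\omega^V=\pm(\omega^V\otimes1)\circ t_0 .
\end{equation}
If $t_0=c\,\omega^T$, the right-hand side is $\pm c\,\omega^S$. Since $\omega^S\ne0$ by \eqref{eq:kunneth}, exactly one value of $c$ gives a normalized map, and it is non-zero.

(2) The assertions on composites and disjoint unions follow from the definition and the properties of $D$. Let $\delta$ be the normalized shriek map of $\{1,2\}\to*$. Its base change along an injection $\{1,2\}\to T$ is $\delta\sqcup\id$, which is normalized. Factor a given surjection as $S=V_0\to\cdots\to V_k=V$, where each step identifies two points. Its normalized shriek map is then a composite of base changes of $\delta$ along injections $\{1,2\}\to V_i$.

Let $S\to S'$ be a map to a finite set, and let $V_i'$ be the homotopy push-out of $S'\leftarrow S\to V_i$. We may take the $V_i'$ to be an increasing sequence of graphs. If $V_k'$ has no cycles, then no $V_i'$ has a cycle, and each map $\{1,2\}\to\pi_0V_i'$ with $i<k$ is injective. So the base change is again a composite of normalized maps.
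\end{proof}

For $A=C^*(M)$, the map $\delta$ is the generator $\Delta^!$ chosen in Section 2.

Let $X\to W$ be admissible, and let $P\to W$ be a map from a finite set. We call the points of $P$ \emph{legs}. The base change of the normalized shriek map of $P\sqcup P\to P$ along $P\sqcup P\to W\sqcup P$ is a shriek map $\delta_P^W$ for $W\sqcup P\to W$. Define
$$
\lambda_P:\Sh(W,X)\longrightarrow\Sh(W,X\sqcup P),\qquad
\lambda_Pt=(t\sqcup\id_P)\,\delta^W_P .
$$
The maps $(\delta_P^W\sqcup\id_{P'})\,\delta_{P'}^W$ and $\delta^W_{P\sqcup P'}$ are base changes of the same normalized map. Hence $\lambda_{P\sqcup P'}=\lambda_{P'}\lambda_P$. The next lemma is the key algebraic fact.

\begin{lem}\label{lem:legs}
If $X$ is homotopy equivalent to a finite set, then $\lambda_P$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We may assume that $P$ is a single point $p$. Put $R=A(X)$. For any $R$-module $G$, the formula $\varphi\mapsto(\varphi\otimes1)\delta^W_p$ defines a map
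$$
\Hom_R(A(W),G)\longrightarrow\Hom_{R\otimes A}(A(W),G\otimes A\otimes\Lambda),
$$
natural in $G$. We must show that it is an equivalence for $G=R$. By Lemma \ref{lem:tower}, it suffices to treat $G=\K$.

Put $C=\K\otimes_RA(W)$. For $G=\K$ our map is
$$
\Hom_\K(C,\K)\longrightarrow\Hom_A(C,A\otimes\Lambda),\qquad\varphi\mapsto(\varphi\otimes1)\delta^C.
$$
Here $\delta^C$ is obtained from $\delta$ by extending scalars, in the first tensor factor, along the algebra map $A\to C$ given by $p$. Since $X\to W$ is admissible, a path joins $p$ to a point of $X$. This path makes $A\to C$ homotopic to the composite $A\to\K\to C$. Therefore $\delta^C=\id_C\otimes\delta_0$, where $\delta_0=\K\otimes_A\delta$. By \eqref{eq:interchange}, $\delta_0=\pm\omega$. So our map is obtained by applying $\Hom_\K(C,-)$ to the equivalence $\pm\omega:\K\to\Hom_A(\K,A\otimes\Lambda)$.
\end{proof}

We now pass to filtered shriek maps in diagrams. Let $\bA=\tau A$ be the algebra $A$ with its filtration by the truncations $\tau^{\le n}A$, and define $\bA(X)$ as before, in filtered commutative algebras; see the Appendix.

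Let $\cB$ be a small category. An \emph{admissible map over $\cB$} is a map $X\to W$ of $\cB$-diagrams of spaces such that each $X_b\to W_b$ is admissible and each morphism of $\cB$ gives a homotopy push-out square. By excision, the lines $D(W_b,X_b)$ form a local system. A \emph{shriek map over $\cB$} is a homotopy class of maps of $\bA(X)$-modules
$$
\bA(W)\longrightarrow\bA(X)\otimes\tau D(W,X)
$$
in $\cB$-diagrams of filtered complexes. The three operations are defined as before. Shriek maps can also be restricted along functors $\cB'\to\cB$. If the diagrams $X$ and $W$ send all morphisms to equivalences, they are families of spaces over the classifying space $|\cB|$, and shriek maps can be pulled back along maps of spaces into $|\cB|$.

\begin{lem}\label{lem:diagram}
The following hold for shriek maps over $\cB$. Legs are given by a map from a constant diagram of finite sets, up to equivalence.

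{\em (1)} If every $X_b\to W_b$ is a forest, there is a unique shriek map which is normalized at every object. These maps satisfy Proposition \ref{prop:normal}\,{\em (2)}, and they define $\delta^W_P$ and $\lambda_P$ over $\cB$.

{\em (2)} The operation $\lambda_P$ commutes with base change and disjoint union, preserves normalized shriek maps, and satisfies $\lambda_{P\sqcup P'}=\lambda_{P'}\lambda_P$.

{\em (3)} If every $X_b$ is homotopy equivalent to a finite set, then $\lambda_P$ is a bijection.

{\em (4)} Let $t'$ and $t''$ be shriek maps for $X\to W'$ and $W'\to W$. For legs $P_1\to W'$ and $P_2\to W$,
$$
\lambda_{P_1\sqcup P_2}(t't'')=(\lambda_{P_1}t'\sqcup\id_{P_2})\,(\lambda_{P_2}t'').
$$
\end{lem}

\begin{proof}
For $b\to b'$, the module $\bA(W_{b'})$ is obtained from $\bA(W_b)$ by extension of scalars. Hence the space of module maps over $\cB$ is the limit over $b\in\cB$ of the spaces of module maps at $b$, with transition maps given by base change. If the $X_b$ are homotopy equivalent to finite sets, Lemma \ref{lem:filtered}\,(2) identifies this limit with $\lim_b\Sh(W_b,X_b)$. In (1) this is a limit of discrete spaces, and the normalized elements are compatible by Proposition \ref{prop:normal}. This proves (1), and (2) follows from (1) and the definition of $\lambda_P$. Part (3) follows from Lemma \ref{lem:legs} by passing to the limit.

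For (4), observe that $\delta^W_{P_1}$ is the base change of $\delta^{W'}_{P_1}$. The composites $(t''\sqcup\id_{P_1})\,\delta^W_{P_1}$ and $\delta^{W'}_{P_1}\,t''$ are thus the two factorizations of $t''\otimes_{\bA(W')}\delta^{W'}_{P_1}$. They agree as shriek maps, since the Koszul symmetry is also the symmetry of $D$ on $H_1(W,W'\sqcup P_1;\Z)=H_1(W,W';\Z)\oplus\Z^{P_1}$. So $\lambda_{P_1}(t't'')=(\lambda_{P_1}t')\,t''$. Applying $\lambda_{P_2}$ gives the formula.
\end{proof}

\section{Arc systems in families of surfaces}

Let $\Sigma\to B$ be a family with incoming boundary $X$. In order to treat gluing, we allow $\Sigma$ to be given as a union $\Sigma_1\cup_Y\Sigma_2$ of two families, with $Y=\dout\Sigma_1=\din\Sigma_2$. If no such decomposition is given, we put $Y=\emptyset$. Let $L=Y\sqcup\dout\Sigma$. In all fibres, $X$ and $L$ are identified with fixed unions of circles. Fix once and for all two disjoint dense subsets of $S^1$, and let $P_\infty$ and $Q_\infty$ be the corresponding subsets of $L$.

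An \emph{arc} in a fibre is a properly embedded smooth compact interval $a$, transverse to $X\cup L$, with the following property. Exactly one point of $a\cap(X\cup L)$ lies in $X\cup P_\infty$, and all the others lie in $Q_\infty$. The distinguished point is the \emph{root} of $a$. Arcs are actual subsets, not isotopy classes, and they may be inessential. A \emph{system} is a finite set $\alpha$ of disjoint arcs such that all components of $\Sigma\sm\alpha$ are contractible. Adding a disjoint arc to a system gives a system. We consider three classes of arcs, the last two only when $Y\neq\emptyset$:
\begin{itemize}
\item[(I)] all arcs;
\item[(II)] arcs whose root is not on $Y$;
\item[(III)] arcs $a$ such that $a\cap\Sigma_1$ is empty or is a single interval containing the root.
\end{itemize}

Fix one of the classes. An \emph{arc over} a non-empty open set $U\subset B$ is a family of arcs of that class, continuous in the $C^\infty$-topology, whose intersection with $X\cup L$ is constant. A \emph{system over} $U$ is a finite set of arcs over $U$ which form a system in every fibre. Let $\cU$ be the poset of pairs $(U,\alpha)$, where $(U,\alpha)\le(U',\alpha')$ if $U\subset U'$ and $\alpha\supset\alpha'|_U$.

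The \emph{atlas} of $\Sigma$ is the category $\cB$ of triples $(U,\alpha,\sigma)$, where $(U,\alpha)\in\cU$ and $\sigma:\Delta^n\to U$ is a singular simplex. A morphism is an inequality in $\cU$ together with a simplicial operator over $B$. By Thomason's theorem, $|\cB|$ is the homotopy colimit of the spaces $U$ over $\cU$. In particular it maps to $B$.

\begin{prop}\label{prop:atlas}
For each of the three classes, $|\cB|\to B$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
We use \cite[Theorem A.3.1]{Lu}: a space is the homotopy colimit of a diagram of open subsets if, for every point, the full subcategory of indices whose open set contains the point is weakly contractible. For $b\in B$, that subcategory of $\cU$ is equivalent, on classifying spaces, to the filtered colimit $\cF$ of the posets of systems over neighbourhoods of $b$. Being a system is an open condition. So $\cF$ consists of the finite sets of germs of arcs at $b$ whose values at $b$ form a system. By local triviality, every arc in the fibre over $b$ extends to a germ. We may therefore draw arcs in this fibre and extend them arbitrarily.

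\emph{Step 1: each class contains a system.} A positive cobordism is obtained from a collar of its incoming boundary by attaching $1$-handles. Take the cocores of the handles, together with one vertical arc in the collar of each circle of $X$. If $Y=\emptyset$, these arcs cut $\Sigma$ into rectangles. If $Y\ne\emptyset$, do this for $\Sigma_1$, prolong the arcs vertically through the collar of $Y$ in $\Sigma_2$, avoiding the handles, and add the cocores of $\Sigma_2$. The complement again has contractible components. Root the vertical arcs on $X$ and each cocore at one of its ends. For class (III), root each prolonged cocore of $\Sigma_1$ at one of its two points on $Y$ instead. A small isotopy puts the points on $L$ into $P_\infty$ or $Q_\infty$ as required.

\emph{Step 2: surgery.} For a finite set $K$ of germs, let $\cF(K)\subset\cF$ be the subposet of systems contained in $K$. It suffices to show that each inclusion $\cF(K)\to\cF$ is null-homotopic. Choose a system $\beta$ which meets the arcs of $K$ transversally and only away from $X\cup L$. We argue by induction on $\sum_{a\in K}\#(a\cap\beta)$. If this number is zero, the inclusions $\alpha\subset\alpha\cup\beta\supset\beta$ give a null-homotopy.

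Otherwise some arc $c$ of $\beta$ has a half, running from its root to an end $e\in\dout\Sigma$, which meets an arc of $K$. Let $x$ be the intersection point on this half that is nearest to $e$. Let $a\in K$ pass through $x$, and let $\gamma\subset c$ be the segment from $x$ to $e$. Then $\gamma\sm\{x\}$ meets no arc of $K$, and $\gamma$ does not contain the root of $c$.

Take a thin regular neighbourhood of $a\cup\gamma$, disjoint from all arcs of $K$ that are disjoint from $a$. Its frontier has three components. Two of them run first along a part of $a$ and then along $\gamma$. Call these $a'$ and $a''$, where $a'$ passes the root of $a$. By density, we can place their intersections with $L$ in $P_\infty$ or $Q_\infty$ as we like. We root $a'$ next to the root of $a$. We root $a''$ at its end near $e$, except in class (III) with $x\in\Sigma_1$. In that case $\gamma$ crosses $Y$ exactly once, and we root $a''$ on $Y$ next to this crossing.

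The new arcs belong to the given class. This is clear for (I) and (II). For (III) with $x\in\Sigma_2$, the segment $\gamma$ lies in $\Sigma_2$. So $a'\cap\Sigma_1$ is parallel to $a\cap\Sigma_1$, and $a''$ misses $\Sigma_1$. For (III) with $x\in\Sigma_1$, each new arc meets $\Sigma_1$ in one interval, which follows a part of $a\cap\Sigma_1$ and then $\gamma\cap\Sigma_1$, and which contains its root.

For $\alpha\in\cF(K)$ with $a\in\alpha$, put
$$
f(\alpha)=\alpha\cup\{a',a''\},\qquad g(\alpha)=f(\alpha)\sm\{a\}.
$$
For $a\notin\alpha$, put $f(\alpha)=g(\alpha)=\alpha$. The arcs $a,a',a''$ cut off a disc which is adjacent to only one side of $a$. Deleting $a$ joins this disc to a different contractible component along one interval. So $g(\alpha)$ is a system.

The maps $f$ and $g$ preserve inclusions, and $\alpha\subset f(\alpha)\supset g(\alpha)$. Hence the inclusion of $\cF(K)$ is homotopic to a map into $\cF(K')$, where $K'=(K\sm\{a\})\cup\{a',a''\}$. Together, $a'$ and $a''$ meet $\beta$ once near each point of $a\cap\beta$ other than $x$, and nowhere else. So the induction hypothesis applies to $K'$.
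\end{proof}

For finite sets $P\subset P_\infty$ and $Q\subset Q_\infty$, let $\cB(P,Q)\subset\cB$ be the full subcategory of triples with $\alpha\cap L\subset P\cup Q$. The atlas is the filtered union of these subcategories. Choose disjoint small closed intervals in $L$ around the points of $P$, missing $Q$, and let $J$ be their union. Thus $J\simeq P$, and \emph{every arc occurring in $\cB(P,Q)$ meets $X\sqcup J$ exactly in its root}. Put $J_1=J\cap Y$ and $J_2=J\cap\dout\Sigma$.

\begin{lem}\label{lem:cut}
Let $\alpha$ be a system in a fibre, with $\alpha\cap L\subset P\cup Q$.

{\em (1)} Every circle of $X\cup Y$ meets $\alpha$. If $Y\neq\emptyset$, the components of $\Sigma_1\sm\alpha$ and $\Sigma_2\sm\alpha$ are contractible.

{\em (2)} Let $\alpha''\subset\alpha'\subset\alpha$, and let $Z\subset W$ be two of the spaces $X$, $X\sqcup J$, $\Sigma_1$, $\Sigma_1\sqcup J_2$, $\Sigma$. Suppose that every arc of $\alpha'\sm\alpha''$ meets each of $Z$ and $W$ in a non-empty connected set. Then the following square is a homotopy push-out:
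$$
\xymatrix@R14pt{Z\sm\alpha'\ar[r]\ar[d]&W\sm\alpha'\ar[d]\\ Z\sm\alpha''\ar[r]&W\sm\alpha''.}
$$
\end{lem}

\begin{proof}
(1) By positivity, no circle of $X\cup Y$ bounds a disc in $\Sigma$. So none of them is null-homotopic, and none lies in $\Sigma\sm\alpha$. The spaces $\Sigma_i\sm\alpha$ are then obtained by cutting simply-connected surfaces along the properly embedded intervals of $Y\sm\alpha$.

(2) By transversality, an arc $a$ has a product neighbourhood $a\times(-1,1)$ which meets $Z$ and $W$ in $(a\cap Z)\times(-1,1)$ and $(a\cap W)\times(-1,1)$. So, up to homotopy, restoring $a$ attaches one and the same $1$-cell to both spaces in the top row.
\end{proof}

\section{The shriek map of a family of cobordisms}

\begin{thm}\label{thm:family}
For every family $\Sigma\to B$ there is a filtered shriek map $t(\Sigma)$ for $\din\Sigma\to\Sigma$ over $B$, with the following properties.

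{\em (1)} It is natural for pull-backs and isomorphisms of families, and $t(\Sigma\sqcup\Sigma')=t(\Sigma)\sqcup t(\Sigma')$.

{\em (2)} For a family of cylinders, it is inverse to the equivalence $\bA(\din\Sigma)\to\bA(\Sigma)$.

{\em (3)} If $B$ is a point and $\alpha$ is a system whose roots all lie on $X=\din\Sigma$, then $t(\Sigma)$ is the base change of the normalized shriek map of $X\sm\alpha\to\Sigma\sm\alpha$.

{\em (4)} If $\Sigma=\Sigma_1\cup_Y\Sigma_2$, then $t(\Sigma)=t(\Sigma_1)\,\bar t(\Sigma_2)$, where $\bar t(\Sigma_2)$ is the base change of $t(\Sigma_2)$ along $Y\to\Sigma_1$.
\end{thm}

\begin{proof}[Construction of $t(\Sigma)$]
Fix a class of arcs and a pair $(P,Q)$. We write $\Sigma\sm\alpha$ for the diagram on $\cB(P,Q)$ which sends $(U,\alpha,\sigma)$ to the complement of the arcs in $\sigma^*\Sigma$, and similarly for the other subspaces. By isotopy extension, each value is a bundle over a simplex, so it is homotopy equivalent to its fibre. Let $\alpha_X\subset\alpha$ be the set of arcs rooted on $X$. These are the only arcs which meet $X$, and they miss $J$.

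Consider the following three maps over $\cB(P,Q)$:
$$
(X\sqcup J)\sm\alpha\to\Sigma\sm\alpha,\qquad
X\sm\alpha_X\to\Sigma\sm\alpha_X,\qquad X\to\Sigma .
$$
The sources of the first two are unions of intervals, by Lemma \ref{lem:cut}\,(1). Both maps are surjective on components, since every component of the target is adjacent to an arc, and hence to the root of that arc. By Lemma \ref{lem:cut}\,(2), all three maps are admissible over $\cB(P,Q)$. The same lemma shows that the first has $(X\sm\alpha_X)\sqcup J\to\Sigma\sm\alpha_X$ as a base change, and that the third is a base change of the second.

The first map is a forest. Let $n$ be its normalized shriek map, and let $n^+$ be the base change of $n$ to $(X\sm\alpha_X)\sqcup J\to\Sigma\sm\alpha_X$. By Lemma \ref{lem:diagram}\,(3), there is a unique shriek map $u$ for $X\sm\alpha_X\to\Sigma\sm\alpha_X$ such that
\begin{equation}\label{eq:u}
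\lambda_Pu=n^+ .
\end{equation}
Let $t_{P,Q}$ be the base change of $u$ to $X\to\Sigma$. It is a shriek map for the pull-back of $X\to\Sigma$ to $|\cB(P,Q)|$.

Shrinking $J$ replaces all diagrams by equivalent ones, so it does not affect $u$. Let $P\subset P'$ and $Q\subset Q'$, and choose the intervals for $(P',Q')$ small. Those around $P'\sm P$ miss all arcs of $\cB(P,Q)$. On this subcategory, Lemma \ref{lem:diagram}\,(2) shows that the normalized map $n'$ for $(P',Q')$ equals $\lambda_{P'\sm P}n$. Therefore $\lambda_{P'}u=\lambda_{P'\sm P}n^+=(n')^+$. It follows that $t_{P',Q'}$ restricts to $t_{P,Q}$.

Replace the maps $|\cB(P,Q)|\to B$ by fibrations. Their filtered colimit is a weak equivalence by Proposition \ref{prop:atlas}, and $B$ is a finite complex. Hence there is a section $s:B\to|\cB(P,Q)|$ for large $(P,Q)$, and any two sections become fibrewise homotopic after enlarging $(P,Q)$. So $s^*t_{P,Q}$ is independent of all choices. We define $t(\Sigma)$ to be this class, for $Y=\emptyset$ and the class (I).
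\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
(1) Compatibility with isomorphisms is clear. A system on $\Sigma\sqcup\Sigma'$ is a pair of systems, and normalized maps and $\lambda_P$ respect disjoint unions. Now let $h:B'\to B$ be a map. Consider the category of triples $(U,\alpha,\sigma)$ with $(U,\alpha)\in\cU$ and $\sigma:\Delta^n\to h^{-1}U$. It maps to the atlases of both $\Sigma$ and $h^*\Sigma$, compatibly with all the diagrams above. Its classifying space is equivalent to $B'$, since the subposet of $\cU$ attached to $b'\in B'$ in the proof of Proposition \ref{prop:atlas} is the one attached to $h(b')$. A section for this category computes both $h^*t(\Sigma)$ and $t(h^*\Sigma)$.

(2) The arcs of $\alpha_X$ cut a cylinder into rectangles, so $X\sm\alpha_X\to\Sigma\sm\alpha_X$ is an equivalence and a forest. Its normalized shriek map is the inverse equivalence. It satisfies \eqref{eq:u}, because both sides are then normalized.

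(3) Use the section given by $\alpha$, with $P=\emptyset$.

(4) The construction applies to all three classes of arcs on $\Sigma_1\cup_Y\Sigma_2$. The atlases of classes (II) and (III) are contained in that of class (I). For class (II) we may take $P\subset\dout\Sigma$, and forgetting $Y$ maps this atlas to the one used to define $t(\Sigma)$. These functors preserve the diagrams in the construction. All four atlases have sections by Proposition \ref{prop:atlas}, so they all give $t(\Sigma)$. We use class (III), and write $P=P_1\sqcup P_2$ with $P_1\subset Y$ and $P_2\subset\dout\Sigma$.

By Lemma \ref{lem:cut}\,(1), a system $\alpha$ of class (III) restricts to systems on $\Sigma_1$ and on $\Sigma_2$. The arcs on $\Sigma_1$ are rooted in $X\cup P_1$, and those on $\Sigma_2$ are rooted in $Y\cup P_2$. Let $\alpha_Y\subset\alpha$ be the set of arcs which meet $Y$. Their pieces in $\Sigma_2$ are exactly the arcs of $\Sigma_2$ rooted on its incoming boundary. Restriction thus maps our atlas to the atlases of $\Sigma_1$ and $\Sigma_2$, over $B$. Put
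$$
S=X\sm\alpha_X,\qquad W'=\Sigma_1\sm\alpha_X,\qquad W=\Sigma\sm\alpha_X .
$$
Equation \eqref{eq:u} for the three families gives shriek maps
$$
u\ \text{ for }S\to W,\qquad u_1\ \text{ for }S\to W',\qquad u_2\ \text{ for }Y\sm\alpha_Y\to\Sigma_2\sm\alpha_Y .
$$
The base change of the last map along $Y\sm\alpha_Y\to\Sigma_1\sm\alpha_Y$ is $\Sigma_1\sm\alpha_Y\to\Sigma\sm\alpha_Y$. By Lemma \ref{lem:cut}\,(2), its further base change to $W'$ is $W'\to W$. Let $\bar u_2$ be the resulting shriek map for $W'\to W$. We claim that
\begin{equation}\label{eq:glue}
u=u_1\bar u_2 .
\end{equation}

Consider the diagram
$$
\xymatrix@R16pt{
(X\sqcup J)\sm\alpha\ar[r]\ar[d]&(\Sigma_1\sqcup J_2)\sm\alpha\ar[r]\ar[d]&\Sigma\sm\alpha\ar[d]\\
S\sqcup J\ar[r]&W'\sqcup J_2\ar[r]&W .}
$$
An arc of class (III) meets $\Sigma_1\sqcup J_2$ in a non-empty connected set. So, by Lemma \ref{lem:cut}, the two upper maps are forests over $\cB(P,Q)$ and both squares are homotopy push-outs. Let $n_1$ and $n_2$ be the normalized shriek maps of the upper left and upper right maps.

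By \eqref{eq:u} for $\Sigma_1$, the map $\lambda_{P_1}u_1\sqcup\id_{P_2}$ is the base change of $n_1$. By \eqref{eq:u} for $\Sigma_2$, the map $\lambda_{P_2}\bar u_2$ is the base change of the normalized shriek map of $(Y\sqcup J_2)\sm\alpha\to\Sigma_2\sm\alpha$. This base change factors through the upper right forest, where it gives $n_2$ by Lemma \ref{lem:diagram}\,(1). Lemma \ref{lem:diagram}\,(4) now shows that $\lambda_P(u_1\bar u_2)$ is the base change of $n_1n_2$. But $n_1n_2$ is normalized, so it equals $n$. Hence $u_1\bar u_2$ satisfies \eqref{eq:u}, and \eqref{eq:glue} follows.

Finally, base change along $S\to X$ turns $S\to W'\to W$ into $X\to\Sigma_1\to\Sigma$. Apply it to \eqref{eq:glue} and pull back along a section. This gives (4).
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:BV} and \ref{cor:questions}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
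Put $\mathcal H=\bA(S^1)$. For a family with $p$ incoming and $q$ outgoing circles, define a map of local systems of filtered complexes on $B$ by
$$
\Phi(\Sigma):\mathcal H^{\otimes q}=\bA(\dout\Sigma)\longrightarrow\bA(\Sigma)\xrightarrow{\ t(\Sigma)\ }\mathcal H^{\otimes p}\otimes\tau D(\Sigma,\din\Sigma).
$$
By Theorem \ref{thm:family}, this is natural, takes disjoint unions to tensor products, and takes the cylinder to the identity. By the definition of base change, $\bar t(\Sigma_2)$ fits into the commutative square
$$
\xymatrix@R16pt@C40pt{
\bA(\Sigma_2)\ar[r]^-{t(\Sigma_2)}\ar[d]&\bA(Y)\otimes\tau D(\Sigma_2,Y)\ar[d]\\
\bA(\Sigma_1\cup_Y\Sigma_2)\ar[r]^-{\bar t(\Sigma_2)}&\bA(\Sigma_1)\otimes\tau D(\Sigma_2,Y).}
$$
So Theorem \ref{thm:family}\,(4) gives $\Phi(\Sigma_1\cup_Y\Sigma_2)=\Phi(\Sigma_1)\Phi(\Sigma_2)$.

By adjunction, $\Phi(\Sigma)$ is a map $C_*(B;\cL_\Sigma)\otimes\mathcal H^{\otimes q}\to\mathcal H^{\otimes p}$, where the first factor lies in the single filtration degree $-d\chi(\Sigma)$. A class $z$ of dimension $k$ therefore gives a homotopy class of filtered maps $\phi_z:\mathcal H^{\otimes q}\to\mathcal H^{\otimes p}$. It raises the filtration degree by $-d\chi(\Sigma)$ and the cohomological degree by $-d\chi(\Sigma)-k$. The maps $\phi_z$ satisfy the duals of the axioms in Definition \ref{def:hcft}, up to filtered homotopy.

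Now let $A=C^*(M)$. By \eqref{eq:EM} and Lemma \ref{lem:filtered}\,(3), the underlying complex of $\mathcal H$ is $C^*(LM)$, and its spectral sequence is the cohomological EMSS from the $E_2$-term on. Filtered maps induce morphisms of spectral sequences which are compatible with the maps on the targets, and filtered homotopic maps induce the same morphisms. Over a field, the spectral sequence of $\mathcal H^{\otimes p}$ is the $p$-th tensor power of that of $\mathcal H$. The Hochschild degree is the filtration degree of $\mathcal H$ minus the cohomological degree, so $\phi_z$ raises it by $k$. All terms are bounded below and of finite type in the total degree. Dualizing, we obtain an HCFT on $H_*(LM)$ together with (2) and (3).

It remains to identify the three basic operations. On the pair of pants with two incoming circles, take one arc from each of them to the outgoing circle. The complement is a disc which meets $X$ in two intervals. By Theorem \ref{thm:family}\,(3), $t(\Sigma)$ is the base change of $\delta=\Delta^!$ along the base points of the two incoming circles. The map $\dout\Sigma\to\Sigma\simeq S^1\vee S^1$ induces the concatenation of loops. So $\Phi(\Sigma)$ is the dual of the loop product.

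On the other pair of pants, take one arc from the incoming circle to each outgoing circle. Then $t(\Sigma)$ is the base change of $\delta$ along two points of the incoming circle, and the outgoing circles are homotopic to the two resulting loops. So $\Phi(\Sigma)$ is the dual of the loop coproduct.

Finally, take the family of cylinders over $S^1$ in which the outgoing parametrization is rotated. By Theorem \ref{thm:family}\,(2), $\Phi(\Sigma)$ is the rotation action on $\bA(S^1)$. Hence the fundamental class of the base acts by $\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BV}]
Removing the interiors of $p\ge1$ framed little discs from the unit disc gives a family of cobordisms with $p$ incoming circles and one outgoing circle. Operadic composition corresponds to gluing. For such a cobordism,
$$
H_1(\Sigma,\din\Sigma;\Z)=\ker(\Z^p\to\Z),\qquad\text{so}\qquad\cL_\Sigma\cong(\Lambda^{\otimes p})^{-1}\otimes\Lambda .
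$$
This identification is compatible with permutations and with gluing. Hence, for any HCFT of degree $d$ on $V$, the shift $V\otimes\Lambda^{-1}$ is an algebra over the homology of the framed little discs operad in positive arities. By Getzler's theorem \cite{Ge}, it is a BV-algebra, whose product is given by the pair of pants and whose operator is given by the circle of cylinders. Theorem \ref{thm:main} now gives the first sentence of the corollary.

Writing the circles and the figure eight as homotopy push-outs of finite sets, the operation of the pair of pants becomes
\begin{equation}\label{eq:pants}
\bA\otimes_{\bA^{\otimes2}}\bA\to\bA\otimes_{\bA^{\otimes3}}\bA
\xleftarrow{\ \simeq\ }\bA\otimes_{\bA^{\otimes4}}\bA^{\otimes2}
\xrightarrow{\ \delta\otimes1\ }\bA^{\otimes2}\otimes_{\bA^{\otimes4}}\bA^{\otimes2}\otimes\tau\Lambda .
\end{equation}
This is the composite of \cite[Theorem 2.3]{KMN} with $\bA$ in place of $C^*(M)$. Passing to the associated graded replaces $\bA$ by $H^*(M)$ and $\delta$ by $H(\Delta^!)$. The result is the map which is dualized to the cup product in the proof of \cite[Theorem 2.11]{KMN}.

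The associated graded of $\bA(S^1)$ is the tensor of $H^*(M)$ with $S^1$, with its rotation action. This is the cyclic bar construction with its usual circle action \cite[Proposition IV.2.2]{NS}, and the fundamental class of the circle acts there by Connes' operator \cite{Ho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:questions}]
Part (1) is the case of Theorem \ref{thm:main}\,(1) in which $B$ is a point.

For (2), let $\mathsf E:H_*(LM)\to H_*^{S^1}(LM)$ and $\mathsf M:H_*^{S^1}(LM)\to H_{*+1}(LM)$ be the maps of the Gysin sequence. The string bracket is $[a,b]=(-1)^{|a|-d}\mathsf E(\mathsf Ma\bullet\mathsf Mb)$. The proof of the Jacobi identity in \cite[Theorem 6.1]{CS} uses only the BV relations and the equations $\Delta=\mathsf M\mathsf E$ and $\mathsf E\mathsf M=0$. So it applies by Corollary \ref{cor:BV}.

For (3), the construction of the operations used only the hypotheses on $A$ stated in Section 3, and a commutative cochain algebra is an $E_\infty$-algebra. So the homology of $A(S^1)^\vee$, which is $HH^*(A,A^\vee)$, is a BV-algebra after a shift. Its operator is Connes' coboundary, as above. Its product is the dual of \eqref{eq:pants} with the filtration forgotten. By \cite[Lemma 5.3\,(5)]{KMN}, this is the generalized cup product.
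\end{proof}

\section{Associativity of the relative loop product}

\begin{proof}[Proof of Proposition \ref{prop:relative}]
Put $A=C^*(N)$, and regard $E=C^*(L_NM)$ as an $A$-algebra through the evaluation map. By the Eilenberg-Moore theorem, concatenation of loops gives a map of $A$-algebras $c:E\to E\otimes_AE$, which is coassociative up to homotopy. The dual of the relative loop product is
$$
\psi=(\delta\otimes_{A^{\otimes2}}E^{\otimes2})\circ c .
$$
The map $\delta\otimes_{A^{\otimes2}}(E_1\otimes E_2)$ is natural in the $A$-modules $E_1$ and $E_2$. Therefore
$$
(\psi\otimes1)\psi=\bigl(((\delta\sqcup\id)\delta)\otimes_{A^{\otimes3}}E^{\otimes3}\bigr)\circ(c\otimes_A1)c ,
$$
and similarly for $(1\otimes\psi)\psi$. By Proposition \ref{prop:normal}, both $(\delta\sqcup\id)\delta$ and $(\id\sqcup\delta)\delta$ are the normalized shriek map of $\{1,2,3\}\to*$. So $H^*(E)\otimes\Lambda$ is a coassociative coalgebra, and its dual $\HH_*(L_NM)$ is associative.

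The same equality shows that $\HH_*(N)$ is associative. Hence so is the cup product on $\E_2\cong HH^{*,*}(H^*(M);\HH_*(N))$, and the later terms are subquotients of this algebra.
\end{proof}

\section{Appendix: The filtration by truncations}

A \emph{filtered complex} is a diagram $\cdots\to G_n\to G_{n+1}\to\cdots$ of complexes, with the Day convolution as tensor product. The colimit $|G|$ and the associated graded $\gr G$ are symmetric monoidal functors which preserve colimits. For a complex $C$, let $\tau C$ be the filtered complex $(\tau^{\le n}C)_n$.

\begin{lem}\label{lem:filtered}
{\em (1)} The functor $\tau$ is symmetric monoidal, $|\tau C|\simeq C$, and $\gr\tau C$ is $H^*(C)$. Consequently $|\bA(X)|\simeq A(X)$, and $\gr\bA(X)$ is the tensor of $H^*(A)$ with $X$.

{\em (2)} Let $S\to W$ be admissible, with $S$ a finite set. Then $|-|$ induces an equivalence
$$
\Map_{\bA(S)}\bigl(\bA(W),\bA(S)\otimes\tau D(W,S)\bigr)\xrightarrow{\ \simeq\ }\Sh(W,S).
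$$

{\em (3)} For $A=C^*(M)$, the spectral sequence of $\bA(S^1)$, starting from the cohomology of $\gr\bA(S^1)$, is the cohomological EMSS of $LM$, starting from its $E_2$-term. The two filtrations of $H^*(LM)$ agree after reindexing. They are finite in each degree.
\end{lem}

\begin{proof}
(1) Truncation is lax symmetric monoidal. Its structure maps are equivalences because a complex over a field splits as its cohomology.

(2) Call $G$ \emph{good} if $H^i(G_n)=0$ for all $i>n$. Good objects are closed under colimits and tensor products, so $\bA(W)$ is good. The cofibre of the map from $\tau C$ to the constant diagram $C$ is $(\tau^{>n}C)_n$, and the space of maps into it from a good object is contractible. Hence
$$
\Map(G,\tau C)\simeq\Map(|G|,C)
$$
for good $G$. By (1), the target in (2) is $\tau C$ with $C=A(S)\otimes D(W,S)$. The space of module maps is the totalization of the spaces $\Map(\bA(S)^{\otimes k}\otimes\bA(W),\tau C)$, and all these sources are good. The assertion follows.

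(3) By (1), $\bA(S^1)=\bA\otimes_{\bA\otimes\bA}\bA$ is the realization of the bar construction $B_\bullet(A,A\otimes A,A)$ with $\tau$ applied in each simplicial degree. The EMSS comes from the filtration of the same bar construction by skeleta. The levelwise truncation is Deligne's d\'ecalage of the skeletal filtration. So the comparison is \cite[Proposition 1.3.4]{De}. Since $M$ is simply-connected, $E_2^{-s,t}=0$ for $t<2s$. Hence each total degree contains only finitely many non-zero groups, all of finite dimension.
\end{proof}

\end{document}
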